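\documentclass{jpsj3}
\usepackage{txfonts}
\usepackage{amsmath}
\usepackage{braket}

\title{Maximal entanglement between photoelectron spin and\\ emitted X-ray photon polarization from nonmagnetic closed-shell targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{We study analytically the entanglement between the photoelectron spin and the polarization of the emitted X-ray photon in their coincidence spectroscopy (XEPECS). Previous XEPECS calculations start from one selected state of a degenerate open shell. We show that no such preparation is needed. For an axially symmetric closed-shell target in circularly polarized light, angular momentum conservation makes the pair state pure, whatever the electron correlation and the core-hole lifetime. We give explicit conditions under which it is exactly a Bell state. We also prove that the concurrence of any electric dipole source, averaged over all emitted photons, is at most $3\pi/(8\sqrt2)\simeq0.833$. The same scheme attains this bound, whereas the fully polarized $sp$-model gives $\pi/4\simeq0.785$. For the $s\to p$ emission of a free closed-shell atom, we maximize the concurrence over all geometries in closed form. The maximum is $12/13$ on an isolated $p_{3/2}$ line and approaches 1 between the two spin-orbit components.}

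\begin{document}
\maketitle

\section{Introduction}

Entangled pairs serve both as carriers of quantum information and as tests of quantum mechanics \cite{Horodecki}. Pairs made of a spin and a photon are especially useful because they link matter to light, and at optical frequencies they have been produced with trapped ions and color centers \cite{Blinov,Togan}. Much less is known at X-ray energies.

One route in this region is XEPECS, in which a core-level photoelectron is detected in coincidence with the photon emitted when the core hole is filled \cite{STanaka}. R.~B.~Tanaka and T.~Uozumi \cite{TU} found, in a three-electron $sp$-model, that the photoelectron spin and the photon polarization are entangled, and maximally so at the emission angle $90^\circ$. R.~B.~Tanaka \textit{et al.} then treated realistic systems and obtained a tangle (squared concurrence) of 0.14 for $\mathrm{Ti_2O_3}$ \cite{TOU1} and 0.91 for $\mathrm{CeF_3}$ \cite{TOU2}. They also identified the spin-orbit interaction of the core level as one mechanism of the entanglement. However, each of these calculations selects a single magnetic sublevel of a degenerate ground level. As we show below, the concurrence of the $sp$-model is proportional to the polarization of the target and vanishes for an unpolarized one.

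Closed-shell targets need no preparation, and several related ideas are established for them. Circularly polarized light produces spin-polarized photoelectrons from unpolarized atoms \cite{Fano,Heinzmann}. N.~Chandra and R.~Ghosh \cite{Chandra} developed a density-matrix theory of the entanglement among the particles emitted in photoionization and the subsequent decay, including electron-photon pairs. M.~Ruberti \textit{et al.} \cite{Ruberti} proposed a Bell test between a photoelectron and its parent ion, and A.~Stenquist \textit{et al.} \cite{Stenquist1,Stenquist2} studied the transfer of electron-ion entanglement to a fluorescence photon. For spin and polarization, however, closed shells have a basic drawback. The residual ion has an odd number of electrons, so its levels are Kramers degenerate. It therefore generally keeps a record of the process and leaves the pair in a mixed state. To our knowledge, neither a way to remove this record exactly nor the largest entanglement possible in its presence has been given.

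In this work, we answer both questions. We show that an axially symmetric closed-shell target emits a pure pair state, which becomes a Bell state at a suitable photoelectron energy even for a finite core-hole lifetime. At another energy, the same target attains an upper bound on the angle-averaged concurrence that we prove for all dipole sources. It then exceeds the fully polarized $sp$-model. For free atoms, we determine the exact maximum of the concurrence of the $s\to p$ emission. All results are analytic predictions.

\section{Theoretical method}

We use the coherent second-order description of refs.~\citen{TU} and \citen{TOU1}, with $\hbar=1$. Let $\Omega$, $\varepsilon$ and $\omega$ be the energies of the incident photon, the photoelectron and the emitted photon, and let $E=\Omega-\varepsilon$ be the binding energy. Ionic energies are measured from the initial level. The amplitude for photoelectron spin $\sigma$ and linear polarization $\lambda=1,2$ is
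\begin{align}
\label{amp}
A^{fg}_{\sigma\lambda}=\sum_i\frac{\braket{f|\vec e_\lambda\cdot\vec R|i}\braket{i;\sigma|V|g}}{E-E_i+i\Gamma_i}\equiv\vec d^{\,fg}_\sigma\cdot\vec e_\lambda .
\end{align}
Here $\ket g$, $\ket i$ and $\ket f$ are the initial, core-hole and final states. The operator $V$ ejects the photoelectron into the detected direction, $\vec R$ is the dipole operator, and $\Gamma_i$ is a half width. The final level is selected by $E_f=E-\omega$.

The photon is emitted along the unit vector $\vec k=\vec e_1\times\vec e_2$ with polar angles $(\theta,\phi)$. Unless stated otherwise, $\vec e_1=\vec e_\theta$ and $\vec e_2=\vec e_\phi$. The complex vectors $\vec d_\sigma$ do not depend on $\vec k$. Dot products contain no complex conjugation, and $\vec e_\pm=(\vec e_x\pm i\vec e_y)/\sqrt2$.

Let $n$ label everything that is not observed, such as $f$ and $g$, and absorb the statistical weights into the amplitudes. The unnormalized pair state and the coincidence intensity are
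\begin{align}
\label{rho}
\rho=\sum_n\ket{\psi_n}\bra{\psi_n},\qquad \ket{\psi_n}=\sum_{\sigma,\lambda}A^n_{\sigma\lambda}\ket{\sigma,\lambda},\qquad I=\mathrm{Tr}\,\rho .
\end{align}
Since $\rho$ can be mixed, we measure the entanglement by the concurrence $C$. W.~K.~Wootters \cite{Wootters} showed that $IC=\max(0,s_1-s_2-s_3-s_4)$, where $s_1\ge s_2\ge\cdots$ are the singular values of $\tau_{nn'}=\psi_n^{T}(\sigma_y\otimes\sigma_y)\psi_{n'}$. The concurrence is convex in the state. For a pure state,
\begin{align}
\label{pure}
IC=2|\det A|=2\,|\vec k\cdot(\vec d_\uparrow\times\vec d_\downarrow)| ,
\end{align}
and the entanglement entropy used in ref.~\citen{TU} is the binary entropy of $(1+\sqrt{1-C^2})/2$.

When $n$ takes two values, we regard the amplitudes as two $2\times2$ matrices $A_1$ and $A_2$, one for each polarization, with rows $\sigma$ and columns $n$. The adjugate $\tilde A$ of such a matrix satisfies $A^T\sigma_y=\sigma_y\tilde A$. Hence $\tau=-i\sigma_yZ$ with $Z=\tilde A_1A_2-\tilde A_2A_1$, and
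\begin{align}
\label{rank2}
(IC)^2=(s_1-s_2)^2=\mathrm{Tr}\,Z^\dagger Z-2|\det Z| .
\end{align}

Some of our results follow from eq.~(\ref{amp}) and symmetry alone. For the others we use two closed-shell models. The $dp$-model has a filled $d$ core and a filled outer $p$ shell, and the latter is split by an axial field and the spin-orbit interaction. The $ps$-model is a free atom with a filled $p$ core and a filled outer $s$ shell. In both models the ion has a single hole, and photoemission conserves spin.

A hole in a core shell of angular momentum $l$ has the binding energies $E_+$ for $j=l+1/2$ and $E_-=E_++\Delta$ for $j=l-1/2$, with $\Delta>0$ and a common half width $\Gamma$. Its Hamiltonian is
\begin{align}
h=E_++\Delta\,\frac{l-\vec L\cdot\vec\sigma}{2l+1}.
\end{align}
Evaluating the resolvent on the two eigenvalues $l$ and $-(l+1)$ of $\vec L\cdot\vec\sigma$, we find
\begin{align}
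\label{G}
G=\frac1{E-h+i\Gamma}=b\,(x+\vec L\cdot\vec\sigma),\qquad x=l+1-(2l+1)\frac{E-E_++i\Gamma}{\Delta},
\end{align}
where $b=-\Delta/[(2l+1)(E-E_++i\Gamma)(E-E_-+i\Gamma)]$ is a common factor. Let $v_m$ be the amplitude for ejecting the photoelectron from the core orbital $m$, and let $u_f$ be the outer spin orbital that is vacant in the final state. Up to a sign, eq.~(\ref{amp}) becomes
\begin{align}
\label{onehole}
A^f_{\sigma\lambda}=\sum_m v_m\braket{m\sigma|G\,(\vec e_\lambda\cdot\vec r)|u_f}.
\end{align}

\section{Results and discussion}

\subsection{Role of the target polarization}

First, we examine what happens to the known mechanism when the target is not prepared. In the $sp$-model, the amplitude connects the initial $J=1/2$ doublet to the photoelectron spin through a vector operator. It is therefore proportional to $\vec\sigma\cdot\vec e_\lambda$, which for $M=1/2$ reproduces eq.~(24) of ref.~\citen{TU}. For the initial populations $\rho_0=\mathrm{diag}(1+P,1-P)/2$, we have $A_\lambda=(\vec\sigma\cdot\vec e_\lambda)\rho_0^{1/2}$ and $I=2$. Then $Z=-2i\,\widetilde{\rho_0^{1/2}}(\vec\sigma\cdot\vec k)\rho_0^{1/2}$, with $\mathrm{Tr}\,Z^\dagger Z=2(1-P^2)+4P^2\sin^2\theta$ and $|\det Z|=1-P^2$. Equation~(\ref{rank2}) gives
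\begin{align}
\label{spP}
C=|P|\sin\theta .
\end{align}
A Bell state thus requires complete polarization. For comparison, a $p_{1/2}$ doublet in equilibrium at 300~K in a field of 10~T has $|P|<0.01$.

This loss is not peculiar to the $sp$-model. The pair state is separable for any target under the following three conditions.
\begin{itemize}
\item[(i)] The initial density matrix $\rho_0$ and the projector $\Pi_f$ on the accepted final states are invariant under time reversal $\mathcal T$.
\item[(ii)] Photoemission conserves spin and removes an electron from an orbital that is real up to a phase.
\item[(iii)] The resonance is isolated, so that the resolvent is a number times a $\mathcal T$-invariant projector $\Pi$.
\end{itemize}
To see this, let $c_\sigma$ annihilate an electron in that orbital, and put $R_\lambda=\vec e_\lambda\cdot\vec R$. Then
\begin{align}
\rho_{\sigma\lambda,\sigma'\lambda'}\propto\mathrm{Tr}\,[\Pi_fR_\lambda\Pi\,c_\sigma\rho_0c^\dagger_{\sigma'}\Pi R_{\lambda'}].
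\end{align}
Applying $\mathcal T$ to every operator conjugates the trace, and changes only $c_\uparrow\to c_\downarrow$ and $c_\downarrow\to-c_\uparrow$. Hence $\rho^*=(\sigma_y\otimes1)\rho(\sigma_y\otimes1)$. With the Pauli matrices $\Sigma_j$ of the photon in the linear basis, this means
\begin{align}
\rho\propto1+\xi_x\,1\otimes\Sigma_x+\xi_z\,1\otimes\Sigma_z+(\vec c\cdot\vec\sigma)\otimes\Sigma_y
\end{align}
with real coefficients. This matrix is block diagonal for the spin quantized along $\vec c$, so it is separable.

Condition (ii) holds for an $s$ core, and for a $p$ core when the photoelectron leaves along a linear incident polarization, as in ref.~\citen{TOU1}. For a nonmagnetic target at an isolated resonance, it is (ii) that must be broken. We do so with circularly polarized light and a core level with $l>0$.

\subsection{Bell state from an axially symmetric target}

Next, we consider a target that is symmetric about the $z$ axis and has a nondegenerate ground state with $M=0$. An example is an oriented closed-shell linear molecule with fixed nuclei. The incident photon travels along $z$ with helicity $+1$, and the photoelectron is detected along $z$. We select a final Kramers doublet with $M_f=\pm3/2$, without resolving its two members. Then \emph{the pair state is pure at every energy and every emission angle.}

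The reason is as follows. The photoelectron has no orbital angular momentum about $z$, and the emitted dipole photon carries $q=0,\pm1$. Conservation of $J_z$ requires
\begin{align}
\label{Jz}
1=\sigma+M_f+q,\qquad \sigma=\pm\tfrac12 .
\end{align}
For $M_f=-3/2$ we would need $\sigma+q=5/2$, which is impossible. Only one member of the doublet is populated, so the ion keeps no record. For $M_f=+3/2$, the solutions are $(\sigma,q)=(-1/2,0)$ and $(1/2,-1)$. Thus $\vec d_\downarrow=\alpha\vec e_z$ and $\vec d_\uparrow=\beta\vec e_-$ with two complex amplitudes $\alpha(E)$ and $\beta(E)$, and
\begin{align}
\label{state}
\ket\psi=-\alpha\sin\theta\ket{\downarrow,1}+\frac{\beta e^{-i\phi}}{\sqrt2}\bigl(\cos\theta\ket{\uparrow,1}-i\ket{\uparrow,2}\bigr).
\end{align}
This argument is unaffected by electron correlation, charge transfer, spin-orbit interaction in the continuum, or the core-hole lifetime. With $y=|\beta|/(\sqrt2|\alpha|)$, eq.~(\ref{pure}) gives
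\begin{align}
\label{Cy}
I=|\alpha|^2[\sin^2\theta+y^2(1+\cos^2\theta)],\qquad
C=\frac{2y\sin\theta}{\sin^2\theta+y^2(1+\cos^2\theta)} .
\end{align}
For $y=1$ we obtain $C=\sin\theta$, the law of the \emph{fully} polarized $sp$-model, and a Bell state at $\theta=90^\circ$. At this angle, $y^2$ is the ratio of the up-spin to the down-spin coincidence intensity. A Bell state is therefore emitted wherever the two spin-resolved spectra cross at nonzero intensity.

We now show that such a crossing occurs in the $dp$-model. The outer doublet with $|m_j|=3/2$ consists of $\ket{p_{1}\!\uparrow}$ and $\ket{p_{-1}\!\downarrow}$ for any axial field, and $M_f=3/2$ corresponds to $u_f=\ket{p_{-1}\!\downarrow}$. In the present geometry, only $v_{-1}$ is nonzero. The dipole operator takes $p_{-1}$ to $d_{-1}$ for $q=0$ and to $d_0$ for $q=-1$, with the Clebsch--Gordan coefficients $1/\sqrt2$ and $1/\sqrt6$. From eq.~(\ref{G}),
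\begin{align}
\braket{-1\!\downarrow|G|{-1}\!\downarrow}=b(x+1),\qquad \braket{-1\!\uparrow|G|0\!\downarrow}=\sqrt6\,b .
\end{align}
Hence $|\alpha|:|\beta|=|x+1|/\sqrt2:1$. In terms of the detuning $\delta=E-E_-$ from the $d_{3/2}$ line, we have $x+1=-1-5(\delta+i\Gamma)/\Delta$, so that
\begin{align}
\label{ydp}
y=\frac1{|x+1|}=\frac{\Delta}{\sqrt{(\Delta+5\delta)^2+25\Gamma^2}} .
\end{align}
\emph{For every $\Gamma\le\Delta/5$, the pair at $\theta=90^\circ$ is therefore exactly a Bell state at}
\begin{align}
\label{bell}
\delta_{\rm B}=\frac{\sqrt{\Delta^2-25\Gamma^2}-\Delta}{5}.
\end{align}
Since $|\delta_{\rm B}|\le5\Gamma^2/\Delta\le\Gamma$, this energy lies within the natural width of the $d_{3/2}$ line. No weak tail of the spectrum is involved.

In a real molecule, the axial field also splits the core level, and correlation changes the amplitudes. The crossing survives such changes. By eq.~(\ref{Jz}), $\alpha$ passes through core-hole states with $M=3/2$ and $\beta$ through those with $M=1/2$, so the two amplitudes resonate at different energies. Suppose that one level of each kind contributes,
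\begin{align}
\alpha=\frac{\alpha_0}{E-E_\alpha+i\Gamma},\qquad\beta=\frac{\beta_0}{E-E_\beta+i\Gamma},
\end{align}
with arbitrary nonzero $\alpha_0$ and $\beta_0$. Put $y_0=|\beta_0|/(\sqrt2|\alpha_0|)$, $W=E_\alpha-E_\beta$ and $u=E-E_\beta$. The condition $y=1$ reads
\begin{align}
(y_0^2-1)u^2-2y_0^2Wu+y_0^2W^2+(y_0^2-1)\Gamma^2=0 .
\end{align}
For $y_0=1$ it is solved by $u=W/2$. Otherwise its discriminant is $4[y_0^2W^2-(y_0^2-1)^2\Gamma^2]$. A Bell state thus exists if and only if
\begin{align}
\label{window}
|y_0-y_0^{-1}|\le|W|/\Gamma .
\end{align}
For example, $|W|=4\Gamma$ allows any $y_0$ between 0.24 and 4.2, while the atomic $d_{3/2}$ amplitudes give $y_0=1$. The material need not be fine-tuned, because the photoelectron energy does the tuning.

\subsection{Upper bound on the angle-averaged entanglement}

The Bell state appears only at $\theta=90^\circ$. To compare sources over all emission angles, we define the mean concurrence per emitted photon,
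\begin{align}
\bar C=\langle IC\rangle/\langle I\rangle ,
\end{align}
where $\langle\cdots\rangle$ is the average over $\vec k$. Consider any source of the form (\ref{amp}) and (\ref{rho}), with a selection of events that does not depend on $\vec k$. The target may be magnetic or not, and the pair state may be mixed. Then
\begin{align}
\label{bound}
\bar C\le\frac{3\pi}{8\sqrt2}\simeq0.833 .
\end{align}

To prove this, put $\vec N_n=\vec d^{\,n}_\uparrow\times\vec d^{\,n}_\downarrow$ and $D_n=|\vec d^{\,n}_\uparrow|^2+|\vec d^{\,n}_\downarrow|^2$, so that $|\vec N_n|\le D_n/2$. Transversality gives $\langle I\rangle=\frac23\sum_nD_n$. Convexity and eq.~(\ref{pure}) give $IC\le2\sum_n|\vec k\cdot\vec N_n|$. For each $n$, we can choose a phase and axes such that $\vec N_n=(N',iN'',0)$ with real $N'$ and $N''$. Since the square root is concave,
\begin{align}
\langle|\vec k\cdot\vec N_n|\rangle=\Bigl\langle\sin\theta\sqrt{N'^2\cos^2\phi+N''^2\sin^2\phi}\Bigr\rangle\le\frac\pi4\,\frac{|\vec N_n|}{\sqrt2}.
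\end{align}
Thus $\langle IC\rangle\le\pi\sum_nD_n/(4\sqrt2)$, which is eq.~(\ref{bound}).

For the state (\ref{state}), eq.~(\ref{Cy}) gives
\begin{align}
\bar C=\frac{3\pi}{4}\,\frac{y}{1+2y^2},
\end{align}
which equals the bound at $y=1/\sqrt2$. By eq.~(\ref{ydp}), the $dp$-model reaches this value at $\delta=(\sqrt{2\Delta^2-25\Gamma^2}-\Delta)/5$ whenever $\Gamma\le\sqrt2\Delta/5$. In contrast, eq.~(\ref{spP}) gives $\bar C=\pi|P|/4\le0.786$ for the $sp$-model at all energies. By this measure, the closed-shell target is optimal among all dipole sources and strictly better than the fully polarized $sp$-model.

\subsection{Free closed-shell atoms}

We now turn to the $ps$-model, which needs no orientation of the target. It describes, for example, the $3s\to2p$ emission of Mg or Ar. Here both members of the final doublet are populated in general.

In the Cartesian basis of the $p$ shell, the amplitudes $v_m$ form a complex vector $\vec v$. For incident polarization $\vec e_{\rm in}$ and photoelectron direction $\vec n$,
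\begin{align}
\label{v}
\vec v=t_s\vec e_{\rm in}+t_d\,[3(\vec n\cdot\vec e_{\rm in})\vec n-\vec e_{\rm in}],
\end{align}
where $t_s$ and $t_d$ are the $s$- and $d$-wave amplitudes. If $t_s\ne t_d$ and $t_s\neq-2t_d$, any $\vec v$ lying in a real plane can be prepared by taking $\vec n$ in that plane and the beam normal to it. Using $(L_k)_{ij}=-i\epsilon_{kij}$ and dropping a common factor, we obtain from eq.~(\ref{onehole})
\begin{align}
\label{Aps}
A_\lambda=x\,\vec v\cdot\vec e_\lambda-i\vec\sigma\cdot(\vec v\times\vec e_\lambda),\qquad x=2-\frac{3(E-E_++i\Gamma)}{\Delta}.
\end{align}
The adjugate is obtained by reversing the sign of $\vec\sigma$. With $(\vec v\times\vec e_1)\times(\vec v\times\vec e_2)=(\vec k\cdot\vec v)\vec v$ and $(\vec v\cdot\vec e_1)\vec e_2-(\vec v\cdot\vec e_2)\vec e_1=\vec k\times\vec v$, we find $Z=2i\vec\sigma\cdot\vec w$ and $I=2N$, where
\begin{align}
\vec w=(1+x)(\vec k\cdot\vec v)\vec v-x(\vec v\cdot\vec v)\vec k,\qquad N=(1+|x|^2)|\vec v_\perp|^2+2|\vec k\cdot\vec v|^2 ,
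\end{align}
and $\vec v_\perp$ is the part of $\vec v$ perpendicular to $\vec k$. Equation~(\ref{rank2}) then gives the concurrence for any geometry and energy:
\begin{align}
\label{Cps}
C=\frac{\sqrt{2(|\vec w|^2-|\vec w\cdot\vec w|)}}{N}.
\end{align}
\emph{Its maximum over all $\vec v$ and $\vec k$ is}
\begin{align}
\label{Cmax}
C_{\max}=\frac{2|1+x|\sqrt\nu}{3\nu+\mu},\qquad \mu=\min(1,|x|^2),\quad\nu=\max(1,|x|^2).
\end{align}

We derive eq.~(\ref{Cmax}) as follows. If $\vec v_\perp=0$, then $\vec w\propto\vec k$ and $C=0$. Otherwise, we rescale $\vec v$ so that $|\vec v_\perp|=1$ and $\vec k\cdot\vec v=\sqrt t\ge0$. Put $z=\vec v_\perp\cdot\vec v_\perp$, $Q=|z|\le1$ and $\kappa=|1+x|^2$. Then $N=\mu+\nu+2t$ and $\vec w=(1+x)\sqrt t\,\vec v_\perp+(t-xz)\vec k$, so that
\begin{gather}
(CN)^2=2(\kappa t+F),\qquad F=|t-xz|^2-|\vec w\cdot\vec w|,\\
\label{ident}
\vec w\cdot\vec w=(t+z)(t+x^2z)=(t-xz)^2+(1+x)^2tz=(t+xz)^2+(1-x)^2tz .
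\end{gather}
We apply the triangle inequality to the last two expressions. The first gives $F\le\kappa tQ$. The second gives
\begin{align}
F\le|t-xz|^2+|t+xz|^2-|1-x|^2tQ=\kappa tQ+2(t-\mu Q)(t-\nu Q),
\end{align}
where we used $|1-x|^2=2(\mu+\nu)-\kappa$. Together,
\begin{align}
F\le H(Q)\equiv\kappa tQ-2\max\{0,(t-\mu Q)(\nu Q-t)\}.
\end{align}
In particular, for all $t$,
\begin{align}
\label{simple}
C^2\le\frac{4\kappa t}{(\mu+\nu+2t)^2}.
\end{align}
The right-hand side increases for $t<(\mu+\nu)/2$, decreases beyond, and equals $C_{\max}^2$ at $t=\nu$. This settles the case $t\ge\nu$.

For $t<\nu$, the function $H$ is nondecreasing for $Q\le t/\nu$, convex for $t/\nu\le Q\le t/\mu$, and nondecreasing beyond. Its maximum on $[0,1]$ is thus at $Q=t/\nu$ or at $Q=1$. In the first case,
\begin{align}
C^2\le\frac{2\kappa(t+t^2/\nu)}{(\mu+\nu+2t)^2}.
\end{align}
The derivative of this bound is $2\kappa(\mu+\nu+2t\mu/\nu)/N^3\ge0$, and its value at $t=\nu$ is $C_{\max}^2$.

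In the second case, suppose first that $\mu\le t<\nu$. Since $\kappa\le\kappa_0\equiv(\sqrt\mu+\sqrt\nu)^2$,
\begin{align}
(CN)^2\le4\kappa t-4(t-\mu)(\nu-t)\le\frac{4\kappa}{\kappa_0}[\kappa_0t-(t-\mu)(\nu-t)]=\frac{4\kappa}{\kappa_0}(t+\sqrt{\mu\nu})^2 .
\end{align}
The ratio $(t+\sqrt{\mu\nu})/N$ is nondecreasing in $t$ because $\mu+\nu\ge2\sqrt{\mu\nu}$, and $t=\nu$ again gives $C_{\max}$. For $t<\mu$, the bound (\ref{simple}) does not exceed its value at $t=\mu$, where it coincides with the bound just treated. Hence $C\le C_{\max}$ in all cases.

Equality holds for $\vec v=\sqrt\nu\,\vec k+\sqrt z\,\vec e_1$, with $z=-1$ if $|x|\le1$ and $z=-|x|^2/x^2$ if $|x|>1$. Indeed, eq.~(\ref{ident}) then gives $\vec w\cdot\vec w=0$ and $F=\kappa\nu$. This completes the derivation.

For isolated lines ($\Gamma/\Delta\to0$), the $p_{1/2}$ line has $x=-1$ and is separable in every geometry. The $p_{3/2}$ line has $x=2$, and
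\begin{align}
C_{\max}=\frac{12}{13}\quad\text{at}\quad\vec v=2\vec k+i\vec e_1 .
\end{align}
This optimum has a simple realization when the $d$ wave dominates. For circular polarization $\vec e_+$ and $\vec n=\vec e_x$, eq.~(\ref{v}) with $t_s=0$ gives $\vec v\propto2\vec e_x-i\vec e_y$. It suffices to detect the electron and the photon back to back, perpendicular to the beam.

With the spin states $\ket\pm$ quantized along $\vec e_2$, eq.~(\ref{Aps}) gives the optimal state
\begin{align}
\rho\propto\ket\chi\bra\chi+\ket{-,2}\bra{-,2},\qquad\ket\chi=4i\ket{-,1}+3\ket{+,2}.
\end{align}
The spin along $\vec e_2$ is correlated with the polarizations $1,2$ with strength $(16+9-1)/26=12/13$. A suitable transverse spin component is correlated with the two diagonal polarizations with strength $24/26=12/13$. Linear polarizers alone therefore give the Clauser--Horne--Shimony--Holt (CHSH) value \cite{CHSH} $24\sqrt2/13\simeq2.61$, above the local limit 2.

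Interference between the two lines raises the concurrence further. Put $\eta=3\Gamma/\Delta$. At $E=E_++\Delta/3$ we have $x=1-i\eta$. We detect the photoelectron along a circularly polarized beam, so that $\vec v=\vec e_+$, and the photon at $\theta=90^\circ$. Equation~(\ref{Cps}) then gives $C=2|1+x|/(3+|x|^2)=(1+\eta^2/4)^{-1/2}$. On the other hand, eq.~(\ref{simple}) gives, at every energy,
\begin{align}
C^2\le\frac{\kappa}{2(1+|x|^2)}=\frac12+\frac{\mathrm{Re}\,x}{1+\eta^2+(\mathrm{Re}\,x)^2}\le\frac12+\frac1{2\sqrt{1+\eta^2}} .
\end{align}
The two bounds agree to order $\eta^2$. The optimum over all energies and geometries is therefore
\begin{align}
\label{sup}
\sup C=1-\frac{9\Gamma^2}{8\Delta^2}+O(\Gamma^4/\Delta^4),
\end{align}
and it is strictly below 1 for $\Gamma>0$. The intensity at this energy is smaller than at the $p_{3/2}$ peak by a factor of order $(\Gamma/\Delta)^2$.

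The entanglement on the line does not depend on the one-hole approximation. Take any $J=0$ atom, an isolated $J=3/2$ core-hole level and a $J=1/2$ final level, in the collinear geometry of eq.~(\ref{Jz}). Photoemission populates $M=3/2$ with spin down and $M=1/2$ with spin up, with amplitudes $t_\downarrow$ and $t_\uparrow$. The photoelectron spin polarization $P_e$ is defined by $|t_{\uparrow,\downarrow}|^2=(1\pm P_e)/2$. Up to phases, the Wigner--Eckart theorem gives
\begin{align}
(\vec d_\uparrow,\vec d_\downarrow)=\bigl(\sqrt{2/3}\,t_\uparrow\vec e_z,\ t_\downarrow\vec e_+\bigr)\quad\text{and}\quad\bigl(\sqrt{1/3}\,t_\uparrow\vec e_+,\ 0\bigr)
\end{align}
for $M_f=1/2$ and $-1/2$, respectively. The matrix $\tau$ has a single nonzero element, of modulus $2|t_\uparrow t_\downarrow|\sin\theta/\sqrt3$, and $I=(4-2P_e+3P_e\sin^2\theta)/6$. Hence
\begin{align}
C=\frac{2\sqrt{3(1-P_e^2)}\,\sin\theta}{4-2P_e+3P_e\sin^2\theta}.
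\end{align}
All dynamics enters through $P_e$, which can be measured without coincidences. The $ps$-model has $P_e=-1/2$ and $C=6/7$ at $\theta=90^\circ$, in agreement with eq.~(\ref{Cps}).

\subsection{Comparison, tolerances and mechanism}

Finally, we compare the schemes in Table~\ref{tab}. The values for $\mathrm{Ti_2O_3}$ and $\mathrm{CeF_3}$ come from full-multiplet calculations, while ours are model values. The purity of eq.~(\ref{state}) and the bound (\ref{bound}), however, hold equally in a full-multiplet description.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline\hline
System & Initial state & Tangle $C^2$\\
\hline
$sp$-model \cite{TU} and eq.~(\ref{spP}) & polarization $P$ & $P^2$\\
$\mathrm{Ti_2O_3}$, $3d\to2p$ \cite{TOU1} & one selected sublevel & 0.14\\
$\mathrm{CeF_3}$, $4f\to4d$ \cite{TOU2} & one selected sublevel & 0.91\\
\hline
$dp$-model, eq.~(\ref{bell}) & closed shell, oriented & 1\\
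$ps$-model, isolated $p_{3/2}$ line & closed shell, free & $144/169\simeq0.85$\\
$ps$-model, $E=E_++\Delta/3$ & closed shell, free & $(1+9\Gamma^2/4\Delta^2)^{-1}$\\
\hline\hline
\end{tabular}
\caption{Tangle in earlier XEPECS calculations (upper part) and in this work (lower part).}
\label{tab}
\end{table}

The Bell state of the $dp$-model tolerates finite resolution. Let $\ket{\rm B}$ be the Bell state obtained for $x=-2$, and put $\zeta=5(\delta+i\Gamma)/\Delta$. At $\theta=90^\circ$, the two amplitudes of $\ket{\rm B}$ are changed in the ratio $(1+\zeta):1$. The infidelity is then $|\zeta|^2/[2(1+|1+\zeta|^2)]$, which is at most $25\Gamma^2/\Delta^2$ throughout the window $|\delta|\le\Gamma$.

A photoelectron cone of half angle $\Theta$ admits the other core orbitals, which add incoherently after the azimuthal integration. For $x=-2$ and $\theta=90^\circ$, eq.~(\ref{onehole}) summed over the final doublet gives the relative emission weights $1$, $2/3$ and $2$ for $|m|=1$, 0 and 2. For an outgoing $f$ wave, $v_m\propto\braket{2,m;1,1|3,m+1}Y_{3,m+1}$. The populations of $m=0$ and $m=-2$ relative to $m=-1$ are then $3\Theta^2$ and $\Theta^2/2$ to leading order, and the rest are $O(\Theta^4)$. The fraction of unwanted events is thus $3\Theta^2+O(\Theta^4)$, about 2\% for $\Theta=5^\circ$. This fraction bounds the infidelity, and the concurrence is at least twice the fidelity minus one \cite{Bennett}.

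A natural candidate for the axial scheme is oriented HBr, whose Br $3d$ hole is split into five levels by the spin-orbit interaction and the molecular field \cite{Palaudoux}. The relevant decay, in the extreme ultraviolet, leads to the $^2\Pi_{3/2}$ level of $\mathrm{HBr^+}$. The sum $\varepsilon+\omega$ must resolve this level from its neighbors, and for $|W|\gtrsim\Gamma$ the energy $E$ must be resolved on the scale of $\Gamma$. We have not calculated $\alpha_0$ and $\beta_0$ for this molecule, nor treated nuclear motion. The low fluorescence yield and the efficiency of spin analysis remain experimental obstacles, as in the earlier proposals.

The mechanism can be summarized in three steps. Circularly polarized light orients the orbital motion of the core hole, and this orientation replaces the magnetization of the target. The core spin-orbit interaction then couples the orbital motion to the spin of the hole, which is entangled with the photoelectron. In the radiative decay, the orbital state is passed to the photon, and the pair is pure if the ion ends in a unique state. Removing the record kept by the hole is also the principle of photon-to-spin transfer in semiconductors \cite{Vrijen}. In the axial target, eq.~(\ref{Jz}) removes it exactly. In the free atom, the $p_{3/2}$ and $p_{1/2}$ paths to the unwanted ionic state cancel near $x=1$, much as fine-structure paths cancel at a tune-out wavelength \cite{LeBlanc}. The finite lifetime prevents complete cancellation, which explains eq.~(\ref{sup}).

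\section{Conclusion}

We have shown that maximal spin-polarization entanglement in XEPECS does not require a polarized target. An axially symmetric closed-shell target, ionized by circularly polarized light and left in an $M_f=\pm3/2$ doublet, emits a pure pair state. This state becomes an exact Bell state at finite core-hole lifetime: within the $d_{3/2}$ line of the $dp$-model if $\Gamma\le\Delta/5$, and for two split core-hole levels under the condition (\ref{window}).

We also determined two limits. The angle-averaged concurrence of a dipole source cannot exceed $3\pi/(8\sqrt2)$, and the axial scheme attains this value. For the free-atom $ps$-model, the largest concurrence is $12/13$ on the $p_{3/2}$ line and $1-9\Gamma^2/(8\Delta^2)$, to leading order, over all energies.

These results extend the candidates for X-ray electron-photon entanglement from prepared open-shell ions to closed-shell atoms and molecules. A calculation of the amplitudes and count rates for a specific molecule is the natural next step.

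\end{document}
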